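\documentclass{amsart}
\usepackage{amssymb}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\L{\mathcal L}
\def\P{\mathcal P}
\def\N{\mathcal N}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Matching and dimension modules for interval maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E05; Secondary 11K16, 11K50, 46L80}
\keywords{matching, interval map, Pisot number, Salem number,
$\beta$-transformation, continued fraction, Fuchsian group, dimension group}

\begin{abstract}
A discontinuity of an interval map is said to match if the orbits of its two
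one-sided images merge. A criterion for matching is proved for expanding maps
whose branches lie in a Fuchsian group or in the affine group of a Pisot number.
For every lattice and every Pisot number, transitive maps are shown to match for
almost every choice of discontinuities. If $\beta$ is Pisot, then
$x\mapsto\beta x+\alpha \bmod 1$ has matching for almost every $\alpha$, as
conjectured by Bruin, Carminati, and Kalle. Conversely, the size of the set of
exceptional $\alpha$ characterizes Pisot numbers. The dimension modules of these
maps are computed, and matching is identified with torsion.
\end{abstract}

\maketitle

\section{Introduction}

Our aim is to explain when the two orbits leaving a discontinuity of an
expanding interval map run into each other, and what this does to the dimension
group of the map.

Shultz \cite{Shu} attached to each piecewise monotonic map $\tau$ a dimension
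group $DG(\tau)$, built from the action of the transfer operator on integer
valued step functions. For surjective $\tau$ it is a finitely generated
$\Z[t,t^{-1}]$ module. Its structure is governed by the orbits of the partition
points, and it is computed in \cite{Shu} in two extreme situations: these orbits
are finite, or they are infinite and disjoint. One might expect the second
situation to be typical as the partition points vary. We will see that for large
classes of maps the typical situation is a third one, in which the orbits are
infinite and merge in pairs.

Such merging is called \emph{matching}. Nakada and Natsui \cite{NN} used it to
study the entropy of $\alpha$-continued fractions. Carminati and Tiozzo
\cite{CT}, and Kraaikamp, Schmidt, and Steiner \cite{KSS}, proved that it occurs
for almost every $\alpha$. Similar theorems are known for $(a,b)$-continued
fractions \cite{KU}, for maps coming from certain triangle groups \cite{CKS},
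and for some piecewise linear families with integer slopes \cite{BCMP,DK}. Each
of these rests on the combinatorics of the particular family.

For the maps $x\mapsto\beta x+\alpha\bmod 1$, Bruin, Carminati, and Kalle
\cite{BCK} proved that matching is typical when $\beta$ is a quadratic Pisot
number or the tribonacci number, and conjectured that this is so for every Pisot
number. Multinacci slopes were taken up by Bruin and Keszthelyi, and by Sun, Li,
and Ding \cite{SLD}. To our knowledge the general case has remained open.

We show that these phenomena have a common cause, namely discreteness of the
group in which the branches lie. Let $\tau$ be an expanding map with branches in
a discrete subgroup of $PGL_2(\R)$, or in the group of maps
$x\mapsto\pm\beta^kx+z$, where $\beta$ is Pisot and
$z\in\Z[\beta,\beta^{-1}]$. Under two mild hypotheses, a discontinuity $c$
matches as soon as it is a \emph{rich} point for the group
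(Theorem \ref{main}). Richness does not depend on $\tau$. It holds if the
geodesic ending at $c$ is dense, or if the greedy $\beta$-expansion of $c$
contains every admissible word. Thus matching is typical for every Pisot number
and for every lattice, cocompact or not (Corollary \ref{typical}).

For $x\mapsto\beta x+\alpha\bmod1$ we also prove a converse. The set of $\alpha$
without matching behaves as follows (Theorems \ref{pisot} and \ref{converse}).
\begin{enumerate}
\item If $\beta$ is a Pisot number, it is a countable union of sets of Hausdorff
dimension less than 1, and its closure has measure zero.
\item If $\beta$ is a Salem number, it is not such a union. In particular it has
Hausdorff dimension 1.
\item For every other $\beta>1$, it contains an interval.
\end{enumerate}
We do not decide whether the set in (2) has measure zero, nor whether the whole
set in (1) always has dimension less than 1. Unlike most of the papers above, we
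also do not describe the matching intervals explicitly.

Here is the idea of the proof. Take a largest family of translates of a small
interval whose orbits never merge, and arrange that exactly one member crosses
the discontinuity. The two continuations of that member, together with the other
members, are one too many to stay apart. Only the two continuations can merge.
Comparing maximal families that differ in one member is a device from the theory
of synchronizing automata \cite{CKK,Tr}, and the size of a maximal family is an
analog of the coincidence rank of a Pisot substitution \cite{BK}. The converse
comes from an integral identity for kneading series.

Sections 2--3 set up the maps and the rich points, and Section 4 proves the
matching theorem. Sections 5--6 treat $\beta$-transformations. In Section 7 we
compute their dimension modules, and find that they detect Pisot numbers.

\section{Maps with branches in a discrete group}

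A \emph{Pisot number} is a real algebraic integer greater than 1 whose other
conjugates lie in the open unit disk. If instead they lie in the closed disk,
with at least one on the circle, it is a \emph{Salem number}.

\begin{definition}
A group $\Gamma$ of real M\"obius transformations is of \emph{type F} if it is a
discrete subgroup of $PGL_2(\R)$. For a Pisot number $\beta$, let $\Gamma_\beta$
be the group of maps $x\mapsto\beta^kx+z$ with $k\in\Z$ and
$z\in\Z[\beta,\beta^{-1}]$. We say $\Gamma$ is of \emph{type P} if it is
$\Gamma_\beta$, or is generated by $\Gamma_\beta$ and $x\mapsto-x$.
\end{definition}

From now on $\Gamma$ is of one of these types, and so is countable. We define the
\emph{distortion} $\delta(g,x)$ of $g\in\Gamma$ at a real point $x$ which is not
a pole of $g$. In type F, put $\delta(g,x)=g''(x)/g'(x)^2$ and $\chi(s)=1/s$,
and let $\|\cdot\|$ be the absolute value. In type P, put
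$\delta(g,x)=g(0)\in\Q(\beta)$ and $\chi(s)=s$, and let
$\|z\|=\max_{v\in S}|z|_v$, where $S$ is the finite set of places of $\Q(\beta)$
with $|\beta|_v<1$. In both cases
\begin{equation}\label{cocycle}
\delta(gh,x)=\delta(g,hx)+\chi(g'(hx))\,\delta(h,x),
\end{equation}
and there are constants $0<a\le b$ such that for every derivative $s$ of an
element of $\Gamma$,
\begin{equation}\label{contract}
\|\chi(s)w\|\le\max(|s|^{-a},|s|^{-b})\,\|w\|.
\end{equation}

\begin{lemma}\label{finite}
For each $R$, only finitely many $f\in\Gamma$ admit a point $y$ at which $|y|$,
$|f(y)|$, $|f'(y)|$, $1/|f'(y)|$, and $\|\delta(f,y)\|$ are all at most $R$.
\end{lemma}

\begin{proof}
A M\"obius map depends continuously on its 2-jet at a point, so in type F these
$f$ lie in a compact subset of $PGL_2(\R)$. In type P there are finitely many
possible slopes, so $z=f(0)$ is bounded as a real number. It is bounded at the
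places in $S$, which include all the other archimedean places since $\beta$ is
Pisot. At the remaining places $\beta$ is a unit, so $z$ is integral there. Only
finitely many elements of a number field satisfy such bounds.
\end{proof}

\begin{definition}\label{gmap}
Let $I$ be a compact interval, and $C$ a closed subset containing its endpoints.
A \emph{$\Gamma$-map} is a map $\tau:I\setminus C\to I$ which agrees on each
component of $I\setminus C$ with an element of $\Gamma$, called a \emph{branch},
and which satisfies the following.
\begin{enumerate}
\item There are $\kappa>0$ and $\lambda>1$ with $|(\tau^n)'|\ge\kappa\lambda^n$
wherever $\tau^n$ is defined.
\item Either $C$ is finite, or $\Gamma$ is of type F and there are a nontrivial
translation $P\in\Gamma$ and a finite set $\Gamma_0\subset\Gamma$ such that every
branch has the form $P^ig$ with $g\in\Gamma_0$, and every accumulation point of
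$C$ is a pole of an element of $\Gamma_0$.
\end{enumerate}
A \emph{break point} is an isolated point of $C$ in the interior of $I$.
\end{definition}

The second alternative in (2) is included for the sake of continued fractions.
Note that $C$ is countable, and that its accumulation points are fixed by the
parabolic elements $g^{-1}Pg$. Since $\tau$ takes values in the interior of $I$,
an orbit starting in the interior can first meet $C$ only at an interior point.

As in \cite[\S2]{Shu}, we work with \emph{one-sided points} $x^-$ and $x^+$ lying
over $x\in I$. At an endpoint only the side facing $I$ is allowed. Call $x\in\R$
\emph{ordinary} if $\Gamma x$ contains no accumulation point of $C$. If $\xi$ is
a one-sided point over an ordinary point, then $\tau^n$ agrees on the
corresponding side with an element $\tau_{\xi,n}$ of $\Gamma$. This element
carries $\xi$ to a one-sided point, which we denote by $\sigma^n\xi$.

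\begin{definition}
A sequence $(\gamma_k)$ in $\Gamma$ is \emph{$D$-tame at $x$} if
$|\gamma_k'(x)|\to\infty$, and $|\gamma_k(x)|\le D$ and
$\|\delta(\gamma_k,x)\|\le D$ for all large $k$. It is \emph{tame} if this holds
for some $D$.
\end{definition}

\begin{lemma}\label{tame}
For each $\Gamma$-map $\tau$ there is a constant $D_\tau$ such that if $x$ is
ordinary, $\gamma\in\Gamma$, and $\xi$ lies over $\gamma x\in I$, then
$(\tau_{\xi,n}\gamma)_n$ is $D_\tau$-tame at $x$.
\end{lemma}

\begin{proof}
The distortions of the branches are uniformly bounded on $I$. In type P there are
only finitely many branches. In type F, if $g(y)=(py+q)/(ry+s)$ has determinant
$\pm1$, then $\|\delta(P^ig,y)\|=2|r||ry+s|$. By \eqref{cocycle},
\eqref{contract}, and Definition \ref{gmap}(1), the numbers
$\|\delta(\tau_{\xi,n},\gamma x)\|$ are therefore bounded by the sum of a fixed
convergent series. The additional term that \eqref{cocycle} contributes for
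$\gamma$ tends to 0 as $n\to\infty$.
\end{proof}

The next result says that all orbits starting in $\Gamma x$ follow any tame
sequence at $x$, with finite ambiguity.

\begin{proposition}\label{shadow}
For each $\Gamma$-map $\tau$ and each $D$ there is a finite set
$F\subset\Gamma$ with the following property. Let $x$ be ordinary, let
$(\gamma_k)$ be $D$-tame at $x$, and let $\xi$ lie over $\gamma x\in I$, where
$\gamma\in\Gamma$. Then for every large $k$ there is $j\ge0$ with
$\tau_{\xi,j}\gamma\in F\gamma_k$.
\end{proposition}

\begin{proof}
Put $h_n=\tau_{\xi,n}\gamma$. For large $k$, let $n$ be the largest index with
$|h_n'(x)|\le|\gamma_k'(x)|$. Then $n\to\infty$ with $k$, so the bounds of Lemma
\ref{tame} apply to $h_n$ and $h_{n+1}$. Set
\[
A=|\gamma_k'(x)/h_n'(x)|,\qquad B=|h_{n+1}'(x)/h_n'(x)|,
\]
so that $1\le A<B$. We claim that $\min(A,B/A)\le M$, where $M$ depends only on
$\tau$ and $D$. Granting this, for $j=n$ or $j=n+1$ the element
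$f=h_j\gamma_k^{-1}$ satisfies $1/M\le|f'(y)|\le M$ at $y=\gamma_k(x)$. We have
$|y|\le D$ and $f(y)\in I$, and
\[
\delta(f,y)=\delta(h_j,x)-\chi(f'(y))\,\delta(\gamma_k,x)
\]
is bounded in terms of $\tau$ and $D$. Lemma \ref{finite} then supplies $F$.

To prove the claim, note that $B$ is the absolute value of the derivative of a
branch at $w=h_n(x)$. If $C$ is finite, then $B$ is bounded. Otherwise the branch
is $P^ig$ with $g\in\Gamma_0$, and again $B$ is bounded if $g$ is affine. So
suppose $g$ has a pole $p$, and write $B=\nu/(w-p)^2$, where $\nu$ depends only
on $g$.

The element $h=\gamma_kh_n^{-1}$ has $|h(w)|\le D$ and $|h'(w)|=A\ge1$, and has
bounded distortion at $w$ by \eqref{cocycle}. Hence $h=u\circ\phi$, where
$\phi(y)=A(y-w)$ and $u$ lies in a compact subset of $PGL_2(\R)$ depending only on
$\tau$ and $D$. Let $Q=g^{-1}Pg$. For some $\mu\ne0$ depending only on $g$ and
$P$, the maps $Q$ and $\phi Q\phi^{-1}$ have the matrices
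\[
1+\mu\begin{pmatrix}p&-p^2\\1&-p\end{pmatrix},\qquad
1+\frac{\mu}{A}\begin{pmatrix}q&-q^2\\1&-q\end{pmatrix},\qquad q=A(p-w).
\]
Here $|q|/A=(\nu/B)^{1/2}$ and $q^2/A=\nu A/B$. If $A$ and $B/A$ could both be
arbitrarily large, then $hQh^{-1}$ would be a nontrivial element of $\Gamma$
arbitrarily close to the identity. This contradicts discreteness.
\end{proof}

\section{Rich points}

\begin{definition}
A point $x\in\R$ is \emph{rich} for $\Gamma$ if there is a tame sequence
$(\gamma_k)$ at $x$ such that the closure of $\{\gamma_k(x)\}$ contains an open
interval.
\end{definition}

\begin{lemma}\label{stab}
If $x$ is rich, then so is every real point of $\Gamma x$, and only the identity
of $\Gamma$ fixes $x$. In particular, $x$ is ordinary for every $\Gamma$-map.
\end{lemma}

\begin{proof}
Let $(\gamma_k)$ be as in the definition. By \eqref{cocycle} and
\eqref{contract}, the sequence $(\gamma_kg^{-1})$ is tame at $gx$, which gives
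the first statement. Suppose $gx=x$. Then $f_k=\gamma_kg\gamma_k^{-1}$ fixes
$y_k=\gamma_k(x)$, has derivative $g'(x)$ there, and
\[
\delta(f_k,y_k)=\delta(\gamma_kg,x)-\chi(g'(x))\,\delta(\gamma_k,x)
\]
is bounded. By Lemma \ref{finite} there are only finitely many distinct $f_k$.
One of them has infinitely many fixed points, so $g$ is the identity.
\end{proof}

\begin{proposition}\label{aerich}
\begin{enumerate}
\item In type P, a point is rich if its fractional part has a dense orbit under
$y\mapsto\beta y\bmod1$. The points for which this orbit is not dense form a
countable union of sets of Hausdorff dimension less than 1.
\item If $\Gamma$ is a lattice in $PGL_2(\R)$, then almost every point is rich.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $y\mapsto\beta y\bmod1$ is a $\Gamma$-map, so the first statement
follows from Lemma \ref{tame}. A point whose orbit is not dense has a greedy
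expansion omitting some admissible word. The $\beta$-shift has a unique measure
of maximal entropy \cite{Hof}, and this measure has full support \cite{Par60}.
So the subshift omitting a given admissible word has entropy $h<\log\beta$. The
corresponding points are covered by $e^{(h+o(1))n}$ intervals of length
$\beta^{-n}$, and form a set of dimension at most $h/\log\beta$.

(2) Passing to a subgroup of index at most 2, we may assume
$\Gamma\subset PSL_2(\R)$. Put $b_{x,t}(w)=x+e^{-t}w$. The geodesic flow on
$\Gamma\backslash PSL_2(\R)$ is ergodic, and density of a forward orbit depends
only on its endpoint, cf.\ \cite{Nic}. Thus for almost every $x$, the set
$\{\gamma b_{x,t}\mid\gamma\in\Gamma,\ t\ge t_0\}$ is dense in $PSL_2(\R)$ for
every $t_0$. Let $(r_k)$ list the rationals in $(0,1)$. Choose $\gamma_k$ and
$t_k\to\infty$ so that the 2-jet of $\gamma_kb_{x,t_k}$ at 0 is within $1/k$ of
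that of $w\mapsto w+r_k$. Then $\gamma_k(x)-r_k\to0$, $\gamma_k'(x)\to\infty$,
and $\delta(\gamma_k,x)=\delta(\gamma_kb_{x,t_k},0)\to0$.
\end{proof}

\section{Matching}

Throughout this section, $\tau$ is a $\Gamma$-map.

\begin{definition}
An ordinary break point $c$ \emph{matches} if $\tau_{c^-,i}=\tau_{c^+,j}$ for
some $i,j\ge1$.
\end{definition}

Thus the two orbits leaving $c$ reach the same point with the same derivative.

\begin{definition}
Elements $f,g\in\Gamma$ \emph{merge} on an open interval $J$ if for some
$i,j\ge0$, the maps $\tau^i\circ f$ and $\tau^j\circ g$ are defined on all of $J$
and are equal there. A family $g_1,\ldots,g_r$ is \emph{separated on $J$} if each
$g_i$ maps $J$ into $I$, and no two members merge on any open subinterval of $J$.
\end{definition}

\begin{lemma}\label{bounded}
The sizes of separated families are bounded.
\end{lemma}

\begin{proof}
Let $F$ be given by Proposition \ref{shadow} for $D=D_\tau$, and let
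$g_1,\ldots,g_r$ be separated on $J$. Choose $x\in J$ outside the countable set
$\Gamma C$, and let $\xi_i$ lie over $g_ix$. By Lemma \ref{tame}, the sequence
$\gamma_k=\tau_{\xi_1,k}g_1$ is $D_\tau$-tame at $x$. So for large $k$ there are
$n_1,\ldots,n_r$ with $\tau_{\xi_i,n_i}g_i\in F\gamma_k$. If $r>|F|$, two of
these elements coincide. Since the orbits of the points $g_ix$ avoid $C$, two of
the $g_i$ then merge on a neighborhood of $x$, a contradiction.
\end{proof}

Let $m\ge1$ be the largest size of a family that is separated on some interval.

\begin{lemma}\label{window}
Let $F\subset\Gamma$ be finite. Every open interval contains an open interval
$J_0$ with the following property. If $y\in J_0$, and $f_0,\ldots,f_m\in F$ all
map $y$ into $I$, then $f_i$ and $f_j$ merge on $J_0$ for some $i\ne j$.
\end{lemma}

\begin{proof}
Shrink the interval so that each member of $F$ maps it into $I$ or into the
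complement of $I$. Then consider the pairs in $F$ one at a time. If a pair merges
on a subinterval, shrink to that subinterval. On the final interval $J_0$, each
pair either merges, or merges on no subinterval. No $m+1$ elements are separated
on $J_0$, and the lemma follows.
\end{proof}

\begin{theorem}\label{main}
Let $c$ be a break point of a $\Gamma$-map $\tau$. Assume that $c$ is rich, and
that
\begin{enumerate}
\item every break point $p\in\Gamma c$ satisfies
$\{\sigma p^-,\sigma p^+\}=\{\sigma c^-,\sigma c^+\}$, and
\item every open subinterval of $I$ contains a point of $\Gamma c$ whose orbit
meets $C$.
\end{enumerate}
Then $c$ matches.
\end{theorem}

\begin{proof}
Let $g_1,\ldots,g_m$ be separated on $J$. By (2) there is $x\in J\cap\Gamma c$
such that the orbit of $g_1x$ meets $C$. By Lemma \ref{stab}, the point $x$ is
rich and ordinary, and has trivial stabilizer. So the orbit of $g_1x$ first meets
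$C$ at a break point $p\in\Gamma c$, say at time $n$. Shrink $J$ about $x$ and
replace $g_1$ by $\tau^n\circ g_1$. The family is still separated, and now
$g_1x=p$. Let $b_-$ and $b_+$ be the branches to the left and right of $p$.

We first show that for $i\ge2$ the orbit of $g_ix$ never meets $C$. Suppose it
first does so at time $n'$, at a break point $p'$. Near $x$, the map
$\tau^{n'}\circ g_i$ is an element $h$ of $\Gamma$. By (1), one of the one-sided
points over $p'$ is mapped by its branch $b'$ to $\sigma p^+$. Then
$b'hx=b_+g_1x$, so $b'h=b_+g_1$, since $x$ has trivial stabilizer. This element
carries exactly one side of $x$ to $\sigma p^+$. On that side, it agrees both
with $\tau^{n'+1}\circ g_i$ and with $\tau\circ g_1$. Thus $g_i$ and $g_1$ merge
on a subinterval of $J$, a contradiction.

Now define $m+1$ elements $h_i$ of $\Gamma$, and one-sided points $\xi_i$ over
$h_ix$, by
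\[
h_0=b_-g_1,\quad \xi_0=\sigma p^-,\qquad
h_1=b_+g_1,\quad \xi_1=\sigma p^+,
\]
and $h_i=g_i$, $\xi_i=(g_ix)^+$ for $2\le i\le m$. Let $(\gamma_k)$ be $D$-tame
at $x$, with values $\gamma_k(x)$ dense in an open interval $U$. Take $F$ from
Proposition \ref{shadow}, and then $J_0\subset U$ from Lemma \ref{window}.
Infinitely many $k$ satisfy $\gamma_k(x)\in J_0$. For a large such $k$ there are
$n_i\ge0$ and $f_i\in F$ with
\[
\tau_{\xi_i,n_i}h_i=f_i\gamma_k\qquad(0\le i\le m).
\]
Each $f_i$ maps $\gamma_k(x)$ into $I$, so two of them merge on $J_0$. Hence for
some $i<j$ and some $r,s\ge0$,
\begin{equation}\label{meet}
\tau_{\xi_i,r}h_i=\tau_{\xi_j,s}h_j.
\end{equation}

Suppose $j\ge2$. Since the orbit of $g_jx$ avoids $C$, the right side of
\eqref{meet} agrees with $\tau^s\circ g_j$ on a full neighborhood of $x$. On at
least one side of $x$, the left side agrees with $\tau^r\circ g_i$ if $i\ge2$,
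and with $\tau^{r+1}\circ g_1$ if $i\le1$. Either way two members of the
separated family merge, which is impossible.

Therefore $i=0$ and $j=1$, and the orbits of $\sigma p^-$ and $\sigma p^+$ pass
over a common point. By (1), the same is true of the orbits of $\sigma c^-$ and
$\sigma c^+$. Since $c$ has trivial stabilizer, $c$ matches.
\end{proof}

By Lemma \ref{tame}, the point $c$ is rich if either of its one-sided orbits is
dense in some interval. So under (1) and (2), the two orbits leaving an ordinary
break point either merge or are both nowhere dense.

\begin{corollary}\label{typical}
Let $\Gamma$ be of type P, or a lattice in $PGL_2(\R)$. For each $r$ there is a
null set $E\subset\R^r$ with the following property. If a transitive $\Gamma$-map
has exactly $r$ break points $c_1,\ldots,c_r$, and $(c_1,\ldots,c_r)\notin E$,
then all of them match.
\end{corollary}

\begin{proof}
Let $E$ consist of the $r$-tuples having a coordinate that is not rich, or two
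coordinates in the same $\Gamma$-orbit. It is null by Proposition \ref{aerich}.
Off $E$, hypothesis (1) of Theorem \ref{main} is automatic. A transitive
piecewise monotonic map is strongly transitive \cite[Prop.~2.9]{Shu}: finitely
many images of any open interval cover $I$, if both one-sided limits count as
images. So every open interval contains a point which some composition of
branches along a one-sided orbit takes to $c_i$. This point lies in $\Gamma c_i$
and its orbit meets $C$, which gives (2).
\end{proof}

\begin{example}
Let $\omega=2\cos(\pi/q)$ with $q\ge3$, and let $\Gamma$ be the lattice generated
by $x\mapsto x+\omega$ and $x\mapsto\pm1/x$. Suppose
$I=[c,c+\omega]\subset(-1,1)$. Let $\tau(x)$ be $1/|x|$ reduced modulo $\omega$
into $I$. This is a $\Gamma$-map. All break points lie in $\Gamma c$ and have the
one-sided images $c^+$ and $(c+\omega)^-$, so (1) holds. By expansion some
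iterate of each open interval contains a break point, so (2) holds. Thus there is
matching for almost every $c$. For $q=3$ these are the $\alpha$-continued
fractions, and we recover the full measure theorem of \cite{CT,KSS}. For $q>3$
they are $\alpha$-Rosen continued fractions. The same proof applies with $-1/x$
or $1/x$ in place of $1/|x|$.
\end{example}

\section{$\beta$-transformations with Pisot slope}\label{beta}

Let $\beta>1$ be arbitrary for the moment, and put $K=\Q(\beta)$, a countable
field. For $c\in\R$, let $I=[c,c+1]$, and let $T_c(x)$ be $\beta x$ reduced
modulo 1 into $I$. Translation by $-c$ conjugates $T_c$ to
$x\mapsto\beta x+\alpha\bmod1$, where $\alpha=(\beta-1)c$. Since this is a linear
change of parameter, we work with $c$.

Define the orbits of the endpoints by $x_0=c$, $y_0=c+1$, and
\[
x_{n+1}\in(\beta x_n+\Z)\cap[c,c+1),\qquad
y_{n+1}\in(\beta y_n+\Z)\cap(c,c+1].
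\]
Put $z_n=y_n-x_n$ and $e_n=\beta z_n-z_{n+1}$. Then $z_0=1$, $|z_n|\le1$, and
$e_n\in\Z$.

\begin{definition}
We call $c$ a \emph{matching parameter} if $z_n=0$ for some $n$. The set of all
other parameters is denoted by $\N_\beta$.
\end{definition}

Let $K_n$ be the set of $c$ for which one of $x_1,\ldots,x_n,y_1,\ldots,y_n$ is
an endpoint of $I$. Both $x_j$ and $y_j$ have the form $\beta^jc-w$ with
$w\in K$, and $w$ ranges over a finite set when $j$ is fixed and $c$ is bounded.
So $K_n$ is contained in $K$ and is finite in each bounded interval. Off $K_n$,
the numbers $z_0,\ldots,z_n$ are locally constant in $c$. If $c\notin K$ and
$z_N=0$, it follows that $z_n=0$ for all $n\ge N$, and that all nearby parameters
match.

\begin{theorem}\label{pisot}
Let $\beta$ be a Pisot number. If the fractional part of $c$ has a dense orbit
under $y\mapsto\beta y\bmod1$, then $c$ is a matching parameter. The set
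$\N_\beta$ is a countable union of sets of Hausdorff dimension less than 1, and
its closure has measure zero.
\end{theorem}

\begin{proof}
The map $T_c$ is a $\Gamma_\beta$-map. Its break points have the form
$(c+d)/\beta$ with $d\in\Z$, so they lie in $\Gamma_\beta c$. Each has the
one-sided images $c^+$ and $(c+1)^-$. Some iterate of every open interval
contains a break point, since otherwise the lengths of the iterates would be
unbounded. Thus hypotheses (1) and (2) of Theorem \ref{main} hold.

If the orbit in the statement is dense, the break points are rich by Proposition
\ref{aerich} and Lemma \ref{stab}, and so they match. Comparing slopes shows that
the two matching times are equal, so some $z_n$ is 0. The last statement follows
from Proposition \ref{aerich} and the inclusion
$\overline{\N_\beta}\subset\N_\beta\cup K$.
\end{proof}

\section{$\beta$-transformations with other slopes}

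We keep the notation of Section \ref{beta}, with $\beta>1$ arbitrary. Let
$\L f(y)=\sum_{T_cx=y}f(x)$ be the transfer operator, and let $\P=\L/\beta$,
which is a contraction of $L^1(I)$. Step functions that agree off a finite set
are identified. For $x\in I$, let $P(x)$ be the characteristic function of
$[c,x)$. If $\beta x=d+x'$ with $d\in\Z$ and $x'\in I$, then counting the integer
translates of a point that lie in $[\beta c,\beta x)$ gives
\begin{equation}\label{transfer}
\L P(x)=(d-d_0)+P(x')-P(x_1),\qquad\text{where } d_0=\beta c-x_1.
\end{equation}
Put $Q_n=P(y_n)-P(x_n)$. Then $Q_0=1$, and by \eqref{transfer},
\begin{equation}\label{Q}
\L Q_n=Q_{n+1}+e_n.
\end{equation}
For $|s|<1$ define
\[
D_c(s)=\sum_{n\ge0}z_ns^n,\qquad H_s=\sum_{n\ge0}s^nQ_n.
\]
These series are classical, cf.\ \cite{Par64,FL}. By Parry's formula,
$H_{1/\beta}$ is a multiple of the invariant density. Theorem \ref{pisot} thus
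shows that for Pisot $\beta$ this density is a step function for almost every
$c$. From \eqref{Q} and $e_n=\beta z_n-z_{n+1}$ we obtain
\begin{equation}\label{resolvent}
(1-t\P)H_{t/\beta}=(1-t)D_c(t/\beta)\qquad(|t|<\beta),
\end{equation}
where the right side is a constant function on $I$.

Let $\ell=1/(\beta-1)$. Then $T_{c+\ell}(x+\ell)=T_c(x)+\ell$, so
$D_{c+\ell}=D_c$.

\begin{lemma}\label{nonzero}
Suppose $|t_0|\le1$ and $t_0$ is not a root of unity. Then $|D_c(t/\beta)|$ is
bounded away from 0, uniformly for $c\in\R$ and $t$ in a neighborhood of $t_0$.
\end{lemma}

\begin{proof}
The right hand limit of $H_s$ at $c$ is the sum of $s^n$ over those $n$ with
$x_n=c$. This is 1 or $1/(1-s^k)$ for some $k$, so $H_s$ is a nonzero function of
bounded variation. If $D_c(t_0/\beta)=0$, then by \eqref{resolvent}, $1/t_0$ is
an eigenvalue of $\P$. This is impossible if $|t_0|<1$. It is also impossible if
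$|t_0|=1$, because for a piecewise linear expanding map, the eigenvalues of
modulus 1 of $\P$ on functions of bounded variation are roots of unity
\cite{HK,Ry}. Hence $D_c(t_0/\beta)\ne0$ for every $c$.

Next let $c'$ decrease to $c$. The points $x_n(c')$ tend to $x_n$. The points
$y_n(c')$ tend to $y_n$, up to the first $k\ge1$ with $y_k=c+1$, if there is one.
In that case $y_{k+j}(c')$ tends to $x_j$ for $j\ge0$, whereas $y_{k+j}=y_j$.
Thus $D_{c'}(s)$ tends either to $D_c(s)$ or to $(1-s^k)D_c(s)$. The same holds
as $c'$ increases to $c$, with the roles of the endpoints exchanged.

None of these limits vanishes at $t_0/\beta$. By periodicity in $c$ and
compactness, $\inf_c|D_c(t_0/\beta)|>0$. Since $|z_n|\le1$, the functions $D_c$
are equicontinuous near $t_0/\beta$, and the lemma follows.
\end{proof}

Wherever $|t|<\beta$ and the denominator is nonzero, define
\[
G(c,t)=\frac{1}{D_c(t/\beta)}\int_I x\,H_{t/\beta}(x)\,dx.
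\]

\begin{proposition}\label{sumrule}
For $|t|<1$ we have $G(c+\ell,t)=G(c,t)+\ell$, and
\begin{equation}\label{integral}
G(c',t)-G(c,t)=\int_c^{c'}\frac{D_u(t)}{D_u(t/\beta)}\,du.
\end{equation}
In particular, the mean of $D_u(t)/D_u(t/\beta)$ over a period in $u$ is 1.
\end{proposition}

\begin{proof}
Let $a_n(c)=\int_IT_c^n(x)\,dx=\int_Ix\,(\P^n1)(x)\,dx$. By \eqref{resolvent},
\begin{equation}\label{series}
\sum_nt^n\P^n1=\frac{H_{t/\beta}}{(1-t)D_c(t/\beta)},
\end{equation}
so $G(c,t)=(1-t)\sum_na_n(c)t^n$. The first statement follows from
$a_n(c+\ell)=a_n(c)+\ell$.

Regard the initial point as an element of $\R/\Z$, so that the functions $T_c^n$
for different $c$ have the same domain. By dominated convergence, $a_n$ is
continuous. Fix $c\notin K_n$, and let $\rho_k$ be the right hand limit of
$\P^k1$ at $c$. Replace $c$ by $c+\epsilon$, where $\epsilon>0$ is small. An
orbit changes by time $n$ only if it enters $[c,c+\epsilon)$ at some time
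$k\le n$, and there is at most one such time. The set of initial points for which
this happens at time $k$ has measure $\rho_k\epsilon$. For these points the
$k$-th iterate increases by 1, and the orbit then follows the branches of
$y_0,y_1,\ldots$ instead of those of $x_0,x_1,\ldots$. So the $n$-th iterate
increases by $z_{n-k}$, and
\[
a_n(c+\epsilon)-a_n(c)=\epsilon\sum_{k=0}^n\rho_kz_{n-k}.
\]

Just to the right of $c$ we have $Q_0=1$ and $Q_1=\cdots=Q_n=0$. By
\eqref{series}, the numbers $\rho_0,\ldots,\rho_n$ are therefore the first Taylor
coefficients of $1/((1-t)D_c(t/\beta))$. Hence the right derivative of $a_n$ at
$c$ is the $n$-th Taylor coefficient of
\[
\frac{D_c(t)}{(1-t)D_c(t/\beta)}.
\]
This coefficient is locally constant off $K_n$, so $a_n$ is piecewise linear and
is the integral of its derivative. By Lemma \ref{nonzero}, the displayed function
is bounded on each disk $|t|\le r<1$, uniformly in $c$. Cauchy's estimates now
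allow us to sum over $n$ under the integral sign, which gives \eqref{integral}.
\end{proof}

\begin{lemma}\label{galois}
If $c$ is a matching parameter, then $\beta$ is an algebraic integer, and $D_c$
is a rational function which vanishes at $1/\theta$ for every conjugate
$\theta\ne\beta$ of $\beta$. If also $c\notin K$, then $D_c$ is a polynomial.
\end{lemma}

\begin{proof}
Let $z_N=0$ with $N$ minimal, and put $D(s)=\sum_{n<N}z_ns^n$. Then
\[
(1-\beta s)D(s)=1-\sum_{n<N}e_ns^{n+1}.
\]
The right side has integer coefficients and vanishes at $1/\beta$. So $\beta$ is
an algebraic integer, and $D(1/\theta)=0$. After time $N$ the two orbits stay
together, unless there is a first time $k>N$ with $(x_k,y_k)=(c,c+1)$, which
requires $c\in K$. Accordingly $D_c(s)$ is $D(s)$ or $D(s)/(1-s^k)$, and $\theta$
is not a root of unity.
\end{proof}

\begin{theorem}\label{converse}
\begin{enumerate}
\item If $\beta$ is a Salem number, then $\N_\beta$ is not a countable union of
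sets of Hausdorff dimension less than 1.
\item If $\beta>1$ is neither a Pisot nor a Salem number, then $\N_\beta$
contains an interval.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) If $\beta$ is not an algebraic integer, then $\N_\beta=\R$ by Lemma
\ref{galois}. Otherwise $\beta$ has a conjugate $\theta\ne\beta$ with
$|\theta|>1$. By Proposition \ref{sumrule} with $t=1/\theta$, we have
$D_c(1/\theta)\ne0$ on a set of positive measure, and hence for some $c\notin K$.
The function $u\mapsto D_u(1/\theta)$ is continuous at such a point $c$. By Lemma
\ref{galois}, no parameter near $c$ matches.

(1) Let $\theta$ be a conjugate of modulus 1, and put $t_0=1/\theta$, which is
not a root of unity. By Lemma \ref{nonzero} there is a closed disk $B$ centered
at $t_0$, contained in $\{|t|<\beta\}$, on which $|D_u(t/\beta)|$ is bounded
below uniformly in $u$. On $B$ the functions $G(c,\cdot)$ are holomorphic, and
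are uniformly bounded for $c$ in a bounded set. Put
$g(c)=\operatorname{Re}G(c,t_0)$.

We claim that $g$ is locally H\"older continuous of every exponent $\eta<1$. Let
$\Delta(t)=G(c',t)-G(c,t)$, where $c$ and $c'$ lie in a fixed interval of length
1. By \eqref{integral}, on the arc $B\cap\{|t|=r\}$ with $r<1$ we have
$|\Delta(t)|\le M|c-c'|/(1-r)$ for a constant $M$. Fix $r$ so close to 1 that this
arc has harmonic measure at least $\eta$ at $t_0$ in the domain
$\operatorname{int}B\cap\{|t|>r\}$. On the rest of the boundary $\Delta$ is
uniformly bounded. The maximum principle for $\log|\Delta|$ gives
$|\Delta(t_0)|\le M'|c-c'|^\eta$, which proves the claim.

Next let $c\notin K$ be a matching parameter. For $u\notin K$ near $c$, the
series $D_u$ is the polynomial $D_c$. So for $c'$ near $c$, equation
\eqref{integral} reads
\[
G(c',t)-G(c,t)=(c'-c)\,D_c(t)/D_c(t/\beta).
\]
Let $t$ tend to $t_0$ and apply Lemma \ref{galois}. We find that $g$ is constant
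near $c$. Hence $g$ takes only countably many values off $\N_\beta$.

Letting $t$ tend to $t_0$ in Proposition \ref{sumrule} also gives
$g(c+\ell)=g(c)+\ell$, so $g$ maps $\R$ onto $\R$. Thus $g(\N_\beta)$ has full
measure. But by the claim, $g$ maps every set of Hausdorff dimension less than 1
to a null set. This proves (1).
\end{proof}

\section{Dimension modules}

We recall the definition of $DG(T_c)$ from \cite[Defs.~3.3, 3.13]{Shu}. Let $I_1$
be the smallest set that contains the endpoints and the break points, and is
closed under taking one-sided images and preimages. Then $DG(T_c)$ is the group
of integer valued step functions on $I$ with jumps in $I_1$, modulo those killed
by a power of $\L$. Since $T_c$ is surjective, $\L$ induces an automorphism of
this group \cite[Prop.~4.5]{Shu}. Letting $t$ act by this automorphism makes
$DG(T_c)$ a module over $R=\Z[t,t^{-1}]$.

Define monic polynomials in $\Z[t]$ by $p_0=1$ and $p_{n+1}=tp_n-e_n$. Then
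$p_n(\beta)=z_n$.

\begin{theorem}\label{module}
Let $\beta>1$ and $c\notin\Q(\beta)$. If $c$ is not a matching parameter, then
$DG(T_c)\cong R^2$. If $c$ is a matching parameter, and $N$ is minimal with
$z_N=0$, then
\[
DG(T_c)\cong R/(p_N)\oplus R.
\]
In the second case the torsion submodule is nonzero, and is generated by the
order unit $[1]$.
\end{theorem}

\begin{proof}
Let $M$ be the submodule generated by $[1]$ and $[P(x_1)]$. By \eqref{transfer},
if $x'$ is a one-sided image of $x\in I_1$, then $[P(x)]\in M$ iff
$[P(x')]\in M$. This condition holds at the endpoints of $I$, and the break
points map to the endpoints. So it holds on all of $I_1$, and $M=DG(T_c)$.

Define a map $\Phi$ from $\Z[t]^2$ to the step functions by
\[
\Phi(a,b)=a(\L)1+b(\L)P(x_1).
\]
By \eqref{Q} we have $Q_n=\Phi(p_n,0)$. By \eqref{transfer} and induction, for
$n\ge1$ there is $q_n\in\Z[t]$ with $P(x_n)=\Phi(q_n,1+t+\cdots+t^{n-1})$. These
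elements $(p_n,0)$ and $(q_n,1+\cdots+t^{n-1})$ together form a $\Z$-basis of
$\Z[t]^2$.

Since $c\notin\Q(\beta)$, the only possible coincidences among the points $x_i$
and $y_j$ are of the form $x_n=y_n$. Extend all functions by 0 outside $I$. If
$x_n\ne y_n$, then $Q_n$ is the only one of the functions $Q_i$, $P(x_j)$ with a
jump at $y_n$. The functions $P(x_j)$ with $j\ge1$ are linearly independent. So
the kernel of $\Phi$ is spanned by those $(p_n,0)$ for which $z_n=0$. Without
matching, the kernel is 0. With matching, $p_n=t^{n-N}p_N$ for $n\ge N$, and the
kernel is $p_N\Z[t]\oplus0$.

A pair $(a,b)\in R^2$ is a relation between $[1]$ and $[P(x_1)]$ iff $t^k(a,b)$
lies in the kernel of $\Phi$ for large $k$. This gives the stated isomorphisms.
Finally, $p_N$ is not a unit of $R$, because $p_N(\beta)=0$.
\end{proof}

Combining this with Theorems \ref{pisot} and \ref{converse} gives the following.

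\begin{corollary}
Let $\beta>1$, and let $\tau_\alpha(x)=\beta x+\alpha\bmod1$. Then $\beta$ is a
Pisot number iff the set of $\alpha$ for which $DG(\tau_\alpha)$ is a free module
is a countable union of sets of Hausdorff dimension less than 1. In that case the
order unit is a torsion element for almost every $\alpha$. If $\beta$ is neither
a Pisot nor a Salem number, then $DG(\tau_\alpha)$ is free for all but countably
many $\alpha$ in some interval.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{BK} M.~Barge and J.~Kwapisz, \emph{Geometric theory of unimodular Pisot
substitutions}, Amer. J. Math. 128 (2006).

\bibitem{BCK} H.~Bruin, C.~Carminati, and C.~Kalle, \emph{Matching for
generalised $\beta$-transformations}, Indag. Math. 28 (2017).

\bibitem{BCMP} H.~Bruin, C.~Carminati, S.~Marmi, and A.~Profeti, \emph{Matching
in a family of piecewise affine maps}, Nonlinearity 32 (2019).

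\bibitem{CKS} K.~Calta, C.~Kraaikamp, and T.~A.~Schmidt, \emph{Synchronization is
full measure for all $\alpha$-deformations of an infinite class of continued
fractions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. 20 (2020).

\bibitem{CT} C.~Carminati and G.~Tiozzo, \emph{A canonical thickening of $\Q$ and
the entropy of $\alpha$-continued fraction transformations}, Ergodic Theory
Dynam. Systems 32 (2012).

\bibitem{CKK} K.~Culik, J.~Karhum\"aki, and J.~Kari, \emph{A note on synchronized
automata and road coloring problem}, Internat. J. Found. Comput. Sci. 13 (2002).

\bibitem{DK} K.~Dajani and C.~Kalle, \emph{Invariant measures, matching and the
frequency of 0 for signed binary expansions}, Publ. Res. Inst. Math. Sci. 56
(2020).

\bibitem{FL} L.~Flatto and J.~C.~Lagarias, \emph{The lap-counting function for
linear mod one transformations I}, Ergodic Theory Dynam. Systems 16 (1996).

\bibitem{Hof} F.~Hofbauer, \emph{$\beta$-shifts have unique maximal measure},
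Monatsh. Math. 85 (1978).

\bibitem{HK} F.~Hofbauer and G.~Keller, \emph{Ergodic properties of invariant
measures for piecewise monotonic transformations}, Math. Z. 180 (1982).

\bibitem{KU} S.~Katok and I.~Ugarcovici, \emph{Structure of attractors for
$(a,b)$-continued fraction transformations}, J. Mod. Dyn. 4 (2010).

\bibitem{KSS} C.~Kraaikamp, T.~A.~Schmidt, and W.~Steiner, \emph{Natural
extensions and entropy of $\alpha$-continued fractions}, Nonlinearity 25 (2012).

\bibitem{NN} H.~Nakada and R.~Natsui, \emph{The non-monotonicity of the entropy
of $\alpha$-continued fraction transformations}, Nonlinearity 21 (2008).

\bibitem{Nic} P.~J.~Nicholls, \emph{The ergodic theory of discrete groups},
Cambridge Univ. Press, 1989.

\bibitem{Par60} W.~Parry, \emph{On the $\beta$-expansions of real numbers}, Acta
Math. Acad. Sci. Hungar. 11 (1960).

\bibitem{Par64} W.~Parry, \emph{Representations for real numbers}, Acta Math.
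Acad. Sci. Hungar. 15 (1964).

\bibitem{Ry} M.~Rychlik, \emph{Bounded variation and invariant measures}, Studia
Math. 76 (1983).

\bibitem{Shu} F.~Shultz, \emph{Dimension groups for interval maps},
arXiv:math/0405466.

\bibitem{SLD} Y.~Sun, B.~Li, and Y.~Ding, \emph{Fiber denseness of intermediate
$\beta$-shifts of finite type}, Nonlinearity 36 (2023).

\bibitem{Tr} A.~N.~Trahtman, \emph{The road coloring problem}, Israel J. Math.
172 (2009).

\end{thebibliography}

\end{document}
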